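\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\e}{\epsilon}
\newcommand{\git}{/\!/}
\newcommand{\cplusr}{(\CC^+)^r}
\newcommand{\prr}{\PP^{r^2}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}

\title{A short proof of Kirwan's theorem on quotients by $\cplusr$}
\author{Claude}
\date{Autonomous unpublished manuscript}

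\begin{document}
\maketitle

\section{Introduction}

When a reductive group acts linearly on a complex projective variety, every point of the quotient given by geometric invariant theory (GIT) comes from a semistable point \cite{GIT,New}. For a unipotent group $U$ acting on $X$ this fails. The ring of invariants need not be finitely generated, and even when it is, the rational map from $X$ to the associated projective variety $X\git U$ can miss points (\cite{DK} \S6).

Kirwan showed that for $U=\cplusr$ surjectivity can be restored by modifying $X$. This is Theorem 4.16 of \cite{Ki}, the main result of that paper (its other theorem is quoted from \cite{DK}). For $m$ sufficiently divisible and $N$ large, she constructs two projective varieties $\calx_m$ and $\widetilde{\calx}_m$ with linear $\CC^*$-actions, which can be twisted by a rational number $\e$. At $\e=N/2$ both quotients by $\CC^*$ are isomorphic to $X$. For small $\e>0$ these quotients have open subsets mapping onto varieties $\widehat{X\git U}^m$ and $\widetilde{X\git U}^m$, which are quotients by $G=SL(r+1;\CC)$ of completions of $G\times_U X$.

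The argument of \cite{Ki} first treats actions which extend to $G$. It then reaches the general case through a representation of a parabolic subgroup $P\leq G$ on polynomials in several vectors and matrices, and an induced $G$-variety. The quotient at $N/2$ is found from the Hilbert--Mumford criteria for large $N$, applied in the second version to the wonderful compactification of $GL(r;\CC)$.

Our aim is to replace these steps with two formulas. The first, (\ref{psi}) below, is a truncated exponential which embeds any representation of $U$ in a representation of $G$. The second, (\ref{extend}), writes down the invariants at $\e=N/2$ and shows that they form the homogeneous coordinate ring of $X$. Both versions of the theorem follow together, with an explicit bound on $N$. No semistable set has to be computed, and the proof does not use the Hilbert--Mumford criteria, variation of GIT, or the orbit structure of the wonderful compactification.

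The framework is Kirwan's, and so is the observation behind surjectivity, that every $G$-orbit in $G\times_P Z$ meets $Z$. Formula (\ref{psi}) is a variant of the classical embedding of a representation in functions on the group; for the special affine group see Bogomolov, B\"ohning and Graf von Bothmer (\cite{BBB} Proposition 3.2). Formula (\ref{extend}) is the transfer principle \cite{Gr} with denominators cleared. Among later work, \cite{Ki2} returns to actions which extend to $G$, and \cite{BDHK} constructs ample reductive envelopes for general groups. The papers \cite{BDHK2,HHJ} obtain surjective quotient maps under additional hypotheses on gradings and stabilisers, which are not made here.

Some details of \cite{Ki} need adjusting. The representation of $P$ used there has to be cut down to a subspace, the resulting line bundle on the completion of $G\times_U X$ need not be ample, and the twist by $\e$ is used with two different signs. We therefore prove the theorem for \emph{every} choice of representation of $P$, and prove surjectivity for \emph{every} $\e$. This covers the original varieties. With the representation given by (\ref{psi}) we also obtain projective targets, as intended in \cite{Ki}.

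Varieties are complex and irreducible, and $\PP(W)$ is the space of lines in $W$. In \S2 and \S3 we fix notation and list the standard facts needed. The theorem is proved in \S\S4.1--4.3. The rest is supplementary: \S4.4 relates the targets to $X\git U$, and \S5 makes the comparison with the representation used in \cite{Ki}.

\section{Quotients by reductive groups}

Let a reductive group $G$ act on a projective variety $Y$ with a linearised line bundle $\call$, and put $S=\bigoplus_{k\geq 0}H^0(Y,\call^{\otimes k})$. For a homogeneous $F\in S^G$ of positive degree, let $Y_F$ be the set where $F\neq 0$. Its ring of functions is the degree zero part $S_{(F)}$ of $S[F^{-1}]$. If $Y_F$ is affine then
\begin{equation}\label{affine}
Y_F\longrightarrow \Spec\,(S^G)_{(F)}
\end{equation}
is a \emph{surjective} $G$-invariant morphism of varieties (\cite{New} Theorem 3.5).

The GIT quotient $Y\git G$ is the union in $\Proj S^G$ of these spectra, over those $F$ for which $Y_F$ is affine (\cite{GIT} Theorem 1.10). This is also the definition in \cite{Ki} \S2.1. If $\call$ is ample then every $Y_F$ is affine, $S^G$ is finitely generated, and $Y\git G=\Proj S^G$ is projective. Quotients are allowed to be empty.

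Nothing changes when $\call$ is replaced with a positive power, so we allow fractional linearisations. Degrees $k$ will always run over the multiples of an integer chosen to make all exponents integral and all divisors Cartier. We regard sections as homogeneous functions on the dual line bundle.

\section{Unipotent actions and induced varieties}

From now on $U=\cplusr$ acts linearly on a projective variety $X$ with respect to an ample line bundle $L$. Put $G=SL(r+1;\CC)$ and $K=GL(r;\CC)$, and write $\iota\in K$ for the identity. Let
$$P=\left\{\begin{pmatrix} g&u\\ 0&(\det g)^{-1}\end{pmatrix}: g\in K,\ u\in\CC^r\right\}=U\rtimes K\ \leq\ G,$$
and let $\chi$ be the character $\det g$ of $P$. Thus $u\in U$ acts on $\CC^{r+1}=\CC^r\oplus\CC$ by $(y,s)\mapsto(y+su,s)$.

Suppose that $P$ acts on a projective variety $Z$ with an ample linearisation $M$. For $\e\in\QQ$, let $M_\e$ be the twist of $M$ whose invariants of degree $k$ are the sections $f$ satisfying
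\begin{equation}\label{twist}
f(\gamma p)=\chi(\gamma)^{k\e/r}f(p).
\end{equation}
On the scalars $\CC^*\leq K$ this is the twist by $\e$ times the standard character.

The projective variety $G\times_P Z$ fibres over $G/P$ with fibre $Z$, so $Z$ meets every $G$-orbit. Restriction to $Z$ gives
\begin{equation}\label{transfer}
H^0\big(G\times_P Z,(G\times_P M_\e)^{\otimes k}\big)^G\cong H^0(Z,M_\e^{\otimes k})^P,
\end{equation}
with inverse sending $f$ to $[\gamma,p]\mapsto f(p)$. Finally $G/P=\PP(\Lambda^r\CC^{r+1})=\PP^r$, and $P$ acts by $\chi$ on the fibre $\Lambda^r\CC^r$ of $\calo_{\PP^r}(-1)$ at the base point. Hence
\begin{equation}\label{sign}
G\times_P M_\e\cong(G\times_P M)\otimes\calo_{\PP^r}(-\e/r).
\end{equation}

\section{Actions of $\cplusr$}

\subsection{Extending the action}

Choose $m$ with $L^{\otimes m}$ very ample, so that $X\subseteq\PP(V)$ for $V=H^0(X,L^{\otimes m})^*$. An element $u\in U$ acts on $V$ as $\exp\phi(u)$, where the operators $\phi(u)$ are linear in $u$, nilpotent and commuting. Let $V^j$ be the span of the vectors $\phi(u_1)\cdots\phi(u_j)v$, and let $n\geq 1$ be least such that $V^{n+1}=0$. Put
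$$W_m=\bigoplus_{j=0}^n\Sym^j(\CC^{r+1})^*\otimes V/V^{j+1}.$$
An element $w=(w_0,\ldots,w_n)$ consists of homogeneous polynomial maps $w_j:\CC^{r+1}\to V/V^{j+1}$ of degree $j$, and $\gamma\in G$ acts by $w_j\mapsto w_j\circ\gamma^{-1}$. Define a linear map $\psi:V\to W_m$ by
\begin{equation}\label{psi}
\psi(v)_j(y,s)=s^j\exp(-\phi(y)/s)\,v \mod V^{j+1}.
\end{equation}
This is a polynomial in $(y,s)$ because $\phi(y)^{j+1}v\in V^{j+1}$.

\begin{prop}\label{module}
The map $\psi$ is injective and $U$-equivariant.
\end{prop}

\begin{proof}
We have $\psi(v)_n(0,1)=v$, and
$$\psi(v)_j(y-su,s)=s^j\exp(-\phi(y)/s)\exp(\phi(u))\,v=\psi(uv)_j(y,s).\qedhere$$
\end{proof}

In what follows $W$ is any finite-dimensional representation of $P$ containing $V$ as a $U$-submodule, for example $W_m$. Thus $X\subseteq\PP(W)$.

\subsection{Recovering $X$}

Let $\prr=\PP(\CC\oplus\End\CC^r)$, on which $P$ acts linearly through $K$ by $g(z,A)=(z,gA)$. The map $g\mapsto[1:g]$ identifies $K$ with the open set $z\det A\neq0$.

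Let $\beta:B\to\prr$ be a $K$-equivariant morphism from a normal projective variety, which is an isomorphism over $K$. We let $U$ act trivially on $B$, and suppose given an ample fractional linearisation
$$\calo_B(1)=\beta^*\calo(1)\otimes\calo(-D),$$
where the divisor $D$ is supported on $B\setminus K$ and has coefficients in $[0,1/(6r)]$. Since $z\det A$ vanishes on all of $B\setminus K$, we have
\begin{equation}\label{small}
0\leq D\leq\frac{1}{6r}\,\beta^*{\rm div}(z\det A).
\end{equation}
Two cases occur in \cite{Ki}. In the first $B=\prr$ and $D=0$. In the second $B$ is the wonderful compactification \cite{Ka}, an iterated blow-up of $\prr$ along invariant centres outside $K$, and $D$ is a small positive combination of the exceptional divisors.

\begin{defn}\label{objects}
Let $Z$ be the closure in $B\times\PP(W)$ of
$$P(\{\iota\}\times X)=K(\{\iota\}\times X)=\{(g,w)\in K\times\PP(W):g^{-1}w\in X\}\cong P\times_U X.$$
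For a positive integer $N$, give $Z$ the ample linearisation $M=\calo_B(N)\otimes\calo_{\PP(W)}(1)$. Put $Y=G\times_P Z$ and $\call_\e=G\times_P M_\e$, and define
$$\calx=Z\git_{M}\,SL(r;\CC),\qquad Q_\e=Y\git_{\call_\e}G,\qquad R_\e=\bigoplus_{k\geq0}H^0(Z,M_\e^{\otimes k}).$$
\end{defn}

In \cite{Ki} Definition 4.13 the pair $(\calx,Q_\e)$ is written $(\calx_m,\widehat{X\git U}^m)$ in the first case and $(\widetilde\calx_m,\widetilde{X\git U}^m)$ in the second.

The variety $\calx$ is projective because $M$ is ample. The scalars $\CC^*\leq K$ commute with $SL(r;\CC)$, so they act linearly on $\calx$. Together these two subgroups generate $K$, and therefore
\begin{equation}\label{stages}
\calx\git_\e\,\CC^*=\Proj R_\e^K.
\end{equation}

The matrix entries of $g^{-1}$ acting on $W$ are regular functions of $g=A/z$ on the set $z\det A\neq0$. Choose an integer $\ell\geq1$ such that they become polynomials in $(z,A)$ after multiplication by $(z\det A)^\ell$. For $W=W_m$ we can take $\ell=n$, since $(g^{-1}w)_j(y,s)=w_j(gy,s/\det g)$.

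\begin{prop}\label{recover}
If $N\geq6r\ell$ and $N/3\leq\e\leq2N/3$, then $\calx\git_\e\,\CC^*\cong X$.
\end{prop}

\begin{proof}
Restriction to $\{\iota\}\times X$ is a homomorphism of graded rings
$$R_\e^K\longrightarrow\bigoplus_{k\geq0}H^0(X,L^{\otimes mk}),$$
and it is injective because $K(\{\iota\}\times X)$ is dense in $Z$. For large $k$, every section of $L^{\otimes mk}$ is the restriction of a form $f$ of degree $k$ on $W$. Put
\begin{equation}\label{extend}
\tilde f(z,A,w)=z^{k(N-\e)}\,(\det A)^{k\e/r}\,f\big((A/z)^{-1}w\big).
\end{equation}
Both exponents are at least $kN/(3r)\geq k\ell+kN/(6r)$. Hence $\tilde f$ is a polynomial of bidegree $(kN,k)$ divisible by $(z\det A)^{kN/(6r)}$, and by (\ref{small}) it defines a section of $M^{\otimes k}$. It satisfies (\ref{twist}) for $\gamma\in K$, and $\tilde f(1,\iota,w)=f(w)$. So restriction is bijective in large degrees, and the result follows from (\ref{stages}).
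\end{proof}

\subsection{The surjection}

By (\ref{transfer}), $Q_\e$ is an open subset of $\Proj R_\e^P$. The inclusion $R_\e^P\subseteq R_\e^K$ thus induces a rational map $\calx\git_\e\,\CC^*\dashrightarrow Q_\e$. As in \cite{Ki} Definition 4.5, let $(\calx\git_\e\,\CC^*)^{\hat{ss}}$ be the open set on which it is defined (empty if $Q_\e$ is empty).

\begin{prop}\label{onto}
For every $\e\in\QQ$ the morphism $(\calx\git_\e\,\CC^*)^{\hat{ss}}\to Q_\e$ is surjective.
\end{prop}

\begin{proof}
The open sets $\Spec\,(R_\e^P)_{(F)}$ with $Y_F$ affine cover $Q_\e$. For each of them consider
$$Z_F\longrightarrow\Spec\,(R_\e^K)_{(F)}\longrightarrow\Spec\,(R_\e^P)_{(F)}.$$
The middle term is open in $\calx\git_\e\,\CC^*$, and the second arrow is our rational map. The composite is the restriction to $Z_F$ of the $G$-invariant surjection (\ref{affine}). It is surjective because $Y_F=GZ_F$, and hence so is the second arrow.
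\end{proof}

\begin{prop}\label{ample}
If $W=W_m$ and $\e<0$, then $\call_\e$ is ample.
\end{prop}

\begin{proof}
Choose $k$ with $\calo_B(k)$ very ample. Since $D\geq0$, the space $E=H^0(B,\calo_B(k))$ is a $K$-submodule, and so a direct summand, of the space of forms of degree $k$ in $(z,A)$. The group $U$ acts trivially on these forms, and they are the restrictions of the forms of degree $k$ on the $G$-module $\CC\oplus\Hom(\CC^r,\CC^{r+1})$. Thus the $P$-module $E$ is a quotient of a $G$-module $E'$, and $B$ embeds $P$-equivariantly in $\PP(E'^*)$.

Now $[\gamma,p]\mapsto(\gamma P,\gamma p)$ embeds $Y$ in $\PP^r\times\PP(E'^*)\times\PP(W_m)$. By (\ref{sign}), $\call_\e$ is the restriction of $\calo(-\e/r,\,N/k,\,1)$.
\end{proof}

We have proved the following theorem. Parts (i) and (ii) contain the assertions of \cite{Ki} Theorem 4.16.

\begin{theorem}\label{main}
Let $U=\cplusr$ act linearly on a projective variety $X$ with respect to $L$, and let $L^{\otimes m}$ be very ample. Let $W$ be $W_m$, or any other finite-dimensional representation of $P$ containing $H^0(X,L^{\otimes m})^*$ as a $U$-submodule. Let $B$ be $\prr$ or the wonderful compactification, and let $N\geq6r\ell$. Then $\calx$ is a projective variety with a linear $\CC^*$-action, and the following hold.

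{\rm(i)} $\calx\git_\e\,\CC^*\cong X$ for $N/3\leq\e\leq2N/3$, and in particular for $\e=N/2$.

{\rm(ii)} For every rational $\e$, and in particular for small $\e>0$, the rational map induced by $R_\e^P\subseteq R_\e^K$ restricts to a surjective morphism
$$(\calx\git_\e\,\CC^*)^{\hat{ss}}\longrightarrow Q_\e.$$

{\rm(iii)} If $W=W_m$ and $\e<0$, then $R_\e^P$ is finitely generated and $Q_\e=\Proj R_\e^P$ is projective.
\end{theorem}

\begin{rem}\label{signs}
In \cite{Ki} a positive $\e$ denotes both the twist which leads towards $X$ and the twist by an ample bundle on $G/P$. By (\ref{sign}) these are opposite directions, and (ii) applies to both. We have measured $\e$ by the standard character of the scalars in $K$. If it is measured by $\det$ instead, then $N/2$ should be read as $N/(2r)$.
\end{rem}

Moving the origin of $\e$ slightly gives the original wording with projective targets.

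\begin{corollary}
Take $W=W_m$ and $N\geq6rn$, and replace $M$ with $M_{-\delta}$ for a rational $\delta\in(0,1/2]$. Then, for both choices of $B$, we have $\calx\git_{N/2}\,\CC^*\cong X$, while for $0<\e<\delta$ the quotient $Q_\e$ is projective and $(\calx\git_\e\,\CC^*)^{\hat{ss}}\to Q_\e$ is surjective.
\end{corollary}

\begin{proof}
Apply (i) to $N/2-\delta\geq N/3$, and (ii) and (iii) to $\e-\delta<0$.
\end{proof}

\subsection{The target as a completion of $X^s/U$}

We now check that $W_m$ gives the kind of target for which the construction was designed. We use the linearisation $M$ of Definition \ref{objects}, without the shift by $\delta$.

The stable set $X^s$ of \cite{DK} is the union of the sets $X_f$, for invariant sections $f$ of positive powers of $L$, such that $\calo(X_f)^U$ is finitely generated and $X_f\to\Spec\calo(X_f)^U$ is a locally trivial principal $U$-bundle. The bases of these bundles glue to form $X^s/U$.

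\begin{prop}\label{stable}
Suppose that $X^s\neq\emptyset$. Take $W=W_m$ with $m$ sufficiently divisible, and let the coefficients of $D$ be less than $1/(2rN)$. Then $Q_\e$ is a projective completion of $X^s/U$ whenever $-1/2\leq\e<0$.
\end{prop}

The bound on $N$ in Theorem \ref{main} does not depend on $D$, so the two sets of hypotheses are compatible.

\begin{proof}
Cover $X^s$ by finitely many sets $X_f$ as above. A principal $U$-bundle over an affine variety is trivial, so each $X_f$ has an equivariant map to $U=\CC^r$. For $m$ sufficiently divisible we may replace each $f$ with a power so that $f\in V^*$ and this map is $h/f$, with $h:V\to\CC^r$ linear. Equivariance says that $h(uv)=h(v)+f(v)u$, so $h(\phi(y)v)=f(v)y$. Since $f$ vanishes on $V^1$, it follows that $h$ vanishes on $V^2$.

We therefore have a $G$-invariant linear form $f(w_0)$ on $W_m$, and an $r\times r$ matrix $T(w)$ of linear forms defined by
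$$T(w)y=-h(w_1(y,0)).$$
It satisfies $T(\psi(v))=f(v)\iota$, and $T(\gamma w)=T(w)g^{-1}$ when $\gamma\in P$ has image $g\in K$. The $K$-invariant equation $T(w)A=zf(w_0)\iota$ holds on $\{\iota\}\times X$, and hence on $Z$. Taking determinants gives
\begin{equation}\label{dets}
z^rf(w_0)^r=\det T(w)\,\det A\quad\mbox{on }Z.
\end{equation}

Now consider
$$F=z^{kN}f(w_0)^{k(1+\e)}(\det T(w))^{-k\e/r}.$$
This polynomial has bidegree $(kN,k)$ and satisfies (\ref{twist}) for all $\gamma\in P$. It is divisible by $(z^{r+1}f(w_0)^r)^{k/(2r)}$, so by (\ref{dets}) it is divisible on $Z$ by $(z\det A)^{k/(2r)}$. By the bound on $D$, it defines an element of $R_\e^P$ which vanishes over $B\setminus K$. Its restriction to $\{\iota\}\times X$ is $f^k$.

Hence $Y_F=G\times_U X_f$, and the corresponding open subset of $Q_\e$ is $\Spec\calo(X_f)^U$. These identifications agree on overlaps, so $X^s/U$ is a nonempty open subset of the irreducible projective variety $Q_\e$.
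\end{proof}

\begin{rem}
Keep these hypotheses. The map $\pi:[\gamma,(b,w)]\mapsto(\gamma\beta(b),\gamma w)$ sends $Y$ onto a projective completion $\overline Y$ of $G\times_U X$ in
$$\PP\big(\CC\oplus\Hom(\CC^r,\CC^{r+1})\big)\times\PP(W_m).$$
Every $f\in H^0(X,L^{\otimes m})^U$ extends to the $G$-invariant section $z^Nf(w_0)$ of the ample bundle $\overline\call=\calo(N,1)$ on $\overline Y$. This is the extension property sought in \cite{Ki} Proposition 4.10. In particular, if the ring of $U$-invariants is finitely generated and $m$ is sufficiently divisible, then $\overline Y\git G=X\git U$.

Reichstein \cite{Rei} proved that an equivariant morphism $\pi:Y\to\overline Y$ of projective $G$-varieties with ample linearisations $\call$ and $\overline\call$ sends points semistable for $(\pi^*\overline\call)^{1-t}\otimes\call^{t}$ to semistable points, when $t>0$ is small. So after replacing $(\e,D)$ with $(t\e,tD)$ we obtain a dominant, and hence surjective, morphism of projective varieties $Q_\e\to\overline Y\git G$. In the finitely generated case this gives the diagram which follows Theorem 4.16 in \cite{Ki}, with surjective vertical maps:
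$$\begin{array}{ccccccc}
&&(\calx\git_\e\,\CC^*)^{\hat{ss}}&\subseteq&\calx\git_\e\,\CC^*&\overset{\text{vary }\e}{\longleftrightarrow}&\calx\git_{N/2}\,\CC^*\cong X\\
&&\downarrow\\
X^s/U&\subseteq&Q_\e\\
&&\downarrow\\
&&X\git U.
\end{array}$$
\end{rem}

\section{The original representation}

Put $d=\dim V-1$. The space used in \cite{Ki} \S4.2 in place of our $W_m$ consists of sequences $\alpha=(\alpha_j)$. Here $\alpha_j$ is a $V^j$-valued polynomial which is multilinear in vectors $u_1,\ldots,u_j\in\CC^r$ and homogeneous of degree $rd-(r-1)j$ in $r\times r$ matrices $h=(h_1,\ldots,h_d)$. The embedding of $V$ and the operators attached to $u\in{\rm Lie}\,U$ and $g\in K$ are
\begin{align*}
\psi'(v)_j&=\det h_1\cdots\det h_{d-j}\ \phi(h_du_1)\cdots\phi(h_{d-j+1}u_j)v,\\
(\rho(u)\alpha)_j&=\alpha_{j+1}(u_1,\ldots,u_j,\adj(h_{d-j})u,\,h),\\
(\tau_g\alpha)_j&=(\det g)^{-j}\,\alpha_j(g^{-1}u_1,\ldots,g^{-1}u_j,\,g^{-1}hg).
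\end{align*}
We have inverted $g$ in the last formula to obtain a left action.

If $r\geq2$ and $V^2\neq0$, the operators $\rho(u)$ do not commute on the whole space. Indeed $(\rho(u)\rho(u')\alpha)_0$ takes the value $\alpha_2(u,u',\iota,\ldots,\iota)$ at $h=(\iota,\ldots,\iota)$, and this need not be symmetric in $u$ and $u'$. However, substitution gives
$$\rho(u)\psi'(v)=\psi'(\phi(u)v)\quad\mbox{and}\quad\tau_g\,\rho(u)\,\tau_g^{-1}=\rho((\det g)gu),$$
and $u\mapsto(\det g)gu$ is conjugation by $g$ in $P$. So the nilpotent operators $\rho(u)$ preserve each subspace $\tau_g\psi'(V)$ and commute on it. The sum $W'$ of these subspaces is therefore a representation of $P$ containing $V$. Since $\PP(W')$ contains all the $K$-translates of $X$, taking $W=W'$ in Definition \ref{objects} gives the varieties of \cite{Ki} themselves, and Theorem \ref{main} (i) and (ii) apply to them.

The ampleness asserted in \cite{Ki} \S4.2 can fail for $W'$, with either sign convention.

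\begin{ex}
Let $\CC^+$ act on $X=\PP^1$ by $[a:b]\mapsto[a+ub:b]$, with $L=\calo(1)$. For $x=ae_1+be_2$, the $j$th component of $\tau_t\psi'(x^m)$ is a fixed multiple of $c^je_1^jx^{m-j}$, where $c=t^{-2}b$. These components define the $m$th Veronese embedding of a plane with coordinates $[a:b:c]$, on which $P$ acts by $c\mapsto t^{-2}c$ and $a\mapsto a+uc$. Thus
$$Z=\{z^2b=A^2c\}\subseteq\PP^1\times\PP^2.$$
The fibre of $Z$ over $A=0$ is the line $b=0$, which is $\PP(\CC^2\otimes\chi^{-1})$. It induces a surface $\PP^1\times\PP^1\subseteq Y$, on which $\call_\e$ is $\calo(-\e-m,\,m)$ by (\ref{sign}). So $\call_\e$ is not ample when $|\e|<m$.
\end{ex}

\begin{rem}
For $W'$ one cannot avoid this by enlarging the target in (ii) from $Q_\e$ to $\Proj R_\e^P$. The map $\sigma(\alpha)=\alpha_0(\iota,\ldots,\iota)$ is a $K$-invariant left inverse of $\psi'$. For $B=\prr$ and any $0\leq\e\leq N$, we may therefore use $f(\sigma(w))$ as the last factor of (\ref{extend}), with $f$ a form on $V$. In large degrees this identifies $R_\e^K$ with the homogeneous coordinate ring of $X$, and $R_\e^P$ with its ring of $U$-invariants. The map to $\Proj R_\e^P$ is then the rational map discussed at the start of \S1, which need not be surjective. This is why the representation has been changed in Theorem \ref{main} (iii).
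\end{rem}

\end{document}
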